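\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox[auto counter,number within=section]{construction}[2]{%
  sharp corners,colback=white,colframe=black!60,colbacktitle=black!8,
  coltitle=black,boxrule=0.5pt,fonttitle=\bfseries,
  title={Construction \thetcbcounter\enspace #1},label={#2}}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bits}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cond}{\operatorname{Cond}}
\newcommand{\TExt}{\operatorname{TExt}}
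\newcommand{\bias}{\operatorname{bias}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Simple Proof of Asymptotically Optimal Two-Source Extraction\\
at Constant Entropy Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of Li: for every constant $\delta>0$
there is an explicit extractor for two independent $n$-bit sources of
min-entropy $k\ge\delta n$ that outputs $2k-O(\log(1/\eps)+1)$ bits, for any
error $\eps\ge2^{-b_\delta n}$. Our extractor outputs at least
$2k-4\log(1/\eps)-8$ bits.

The known low-error extractors for arbitrary constant entropy rate, due to Doron
and Goodman, to Li, and to Lewko, all rest on the polynomial Freiman--Ruzsa
theorem. Our proof replaces that theorem by a direct count of large Fourier
coefficients, and it needs no approximate duality and no Weil bound. Apart from
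finite-field arithmetic it imports two standard objects, both of which Li also
uses: Raz's condenser and the seeded extractor of Guruswami, Umans and Vadhan.
\end{abstract}

\section{Introduction}

A randomness extractor turns a defective random source into nearly uniform bits.
The quality of a source $X$ is measured by its \emph{min-entropy}
$H_\infty(X)=-\log\max_x\Pr[X=x]$, and an \emph{$(n,k)$ source} is a random
variable on $\bits^n$ with min-entropy at least $k$. No fixed function extracts
a bit from every $(n,n-1)$ source. Extraction becomes possible when two
independent sources are available.

\begin{definition}
A function $\TExt:\bits^n\times\bits^n\to\bits^m$ is a \emph{two-source
extractor} for entropy $k$ with error $\eps$ if $\TExt(X,Y)\approx_\eps U_m$
for all independent $(n,k)$ sources $X,Y$. Here $U_m$ is uniform on $\bits^m$,
and $\approx_\eps$ means that the statistical distance $\Delta$ is at most
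$\eps$. We call a function \emph{explicit} if a deterministic polynomial-time
algorithm computes it.
\end{definition}

\paragraph{Two-source extractors.}
Chor and Goldreich~\cite{CG88} showed that the inner product extracts with error
$2^{-\Omega(n)}$ at every entropy rate $k/n$ above $1/2$. Bourgain~\cite{Bou05}
reached a rate slightly below $1/2$, and Lewko~\cite{Lew26a} eventually brought
this approach to every rate above $1/3$. Chattopadhyay and
Zuckerman~\cite{CZ19} and Li~\cite{Li23} handled polylogarithmic and
logarithmic entropy, but their error is not negligible.

\paragraph{Small error at every constant rate.}
Three recent papers go below rate $1/3$ with small error. Doron and
Goodman~\cite{DG26} handle entropy $n^{1-\Omega(1)}$, with error
$2^{-n^{\Omega(1)}}$ and output length $2k-o(k)$. Lewko~\cite{Lew26b} obtains
exponentially small error at every constant rate from the polynomial
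$xy+(xy)^2+\dots+(xy)^d$, using a bound on the intersection of the moment curve
with affine subspaces.\footnote{Our account of \cite{Lew26b} is based on its
abstract and on the description in \cite{Li26}.} Li~\cite{Li26} obtains
exponentially small error at every constant rate together with asymptotically
optimal output length. All three use the polynomial Freiman--Ruzsa (PFR)
theorem of Gowers, Green, Manners and Tao~\cite{GGMT25}.

\subsection{Our results}

We give a new proof of Li's main theorem \cite[Theorem~1.5]{Li26}, with the
values $4$ and $8$ for its two absolute constants.

\begin{theorem}\label{thm:main}
For every constant $0<\delta\le1$ there are $b_\delta>0$ and $n_\delta$ such
that the following holds. Let $n\ge n_\delta$, let $k$ be an integer with
$\delta n\le k\le n$, and let $2^{-b_\delta n}\le\eps\le1/4$. Then there is an
explicit two-source extractor $\TExt:\bits^n\times\bits^n\to\bits^m$ for
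entropy $k$ with error $\eps$ and
\[
  m\ge 2k-4\log(1/\eps)-8 .
\]
\end{theorem}

The proof in \cite{Li26} first builds a one-sided non-malleable sumset
extractor. This takes a linear condenser based on PFR, a curve merger, rank
estimates based on the Weil bound, a majority merger, and two applications of
approximate duality~\cite{BR15}, again based on PFR. We use none of these
steps. In their place is one explicit encoding, which we analyze by a moment
bound and polynomial interpolation. The only additive combinatorics left is the
sum-product theorem~\cite{BKT04} inside Raz's condenser~\cite{Raz05}. We do not
treat the further results of \cite{Li26} on sumset sources, non-malleability
and sub-constant rates, and we do not try to optimize $b_\delta$.

\subsection{Overview of the techniques}

As Bourgain~\cite{Bou05} observed, the inner product of two independent random
vectors has small bias as soon as the sums of a few copies of each have entropy
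rates adding up to more than $1$. The difficulty is to show that such sums gain
entropy, and this is what PFR provides in general. We design an encoding for
which the gain can be checked directly.

\paragraph{An encoding that collapses or fills.}
Cut each input into a constant number of blocks, $x=(x_1,\dots,x_r)$. We
construct a vector $\phi_L(t,x)$, where $t$ is a block and the length $L$ is an
arbitrarily large constant number of blocks. It has two properties.
\begin{enumerate}[label=(\roman*)]
\item If $t$ is fixed, then $\phi_L(t,x)$ stays in a subspace whose dimension is
bounded independently of $L$.
\item If $t$ has some entropy, and $x$ has some entropy given $t$, then the sum
of a constant number of copies of $\phi_L(t,x)$ has entropy rate close to $1$.
\end{enumerate}
The encoding applies a linear map chosen by $t$ to a short vector of powers of
$x$, which gives (i). The map is the transpose of a folded Reed--Solomon
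evaluation at points obtained by condensing $t$. Counting the large Fourier
coefficients then becomes a list-recovery problem, and solving it gives (ii).

\paragraph{Adding up all guesses.}
Up to a negligible part, a source splits into pieces on which some block $x_i$
behaves as in (ii) and all earlier blocks are fixed. We know neither $i$ nor the
corresponding index $j$ of the second source. So we add one inner product for
each guess $(i,j)$, with lengths decreasing geometrically in $i+j$. A guess that
is too early in either index has low rank by (i). Every other wrong guess has
low rank because it is short. The correct guess therefore dominates, and the sum
has exponentially small bias.

\paragraph{Achieving optimal output length.}
By tagging the encoding of $x$ with the blocks of $x$, we make the resulting
values $G(x,Y)$ nearly uncorrelated for distinct $x$ outside a small exceptional
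set. A variance calculation then shows that $G(X,Y)$ can seed an extractor
applied to $X$ itself. This gives a string $W=F(X,Y)$ that holds almost all the
entropy of $X$ and is nearly independent of $Y$. The final output is
$(W,F(Y,W))$.

\paragraph{Ideas from earlier work.}
Separating terms by geometrically growing ranks, separating two inputs by tags
that enter affinely, and using one-sided non-malleability to get additive
entropy loss are all ideas from \cite{Li26}. Arguing about the first block with
entropy is familiar from two-source dispersers~\cite{BKSSW10} and affine
extractors~\cite{Bou07,Li11}. Lemma~\ref{lem:moment} is the usual moment bound
for limited independence, as used for example in \cite{Raz05}, and vectors of
powers also appear in \cite{Li26,Lew26b}. Lemma~\ref{lem:frs} is a simple case
of the argument of Guruswami and Rudra~\cite{GR08}, which was applied to
condensers in \cite{GUV09}. Recycling the output of an extractor as a seed for
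the same source is due to Gabizon, Raz and Shaltiel~\cite{GRS06} and
Shaltiel~\cite{Sha08}, and using a strong output to extract from the other
source appears in \cite{DEOR04}. To our knowledge, the encoding with properties
(i) and (ii), and its use in place of PFR, are new.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} states the imported results and Bourgain's inequality.
Section~\ref{sec:seed} constructs the encoding and the seed $G$.
Section~\ref{sec:output} proves Theorem~\ref{thm:main}.

\section{Preliminaries and cited tools}\label{sec:prelim}

\paragraph{Notation and conventions.}
Logarithms have base two, and $[r]=\{1,\dots,r\}$. An expectation over a set is
uniform. A newly introduced $U_m$ is independent of all other variables. For an
integer $K$, a distribution with all probabilities at most $1/K$ is a convex
combination of uniform distributions on $K$-element sets, so it suffices to
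prove extraction for such \emph{flat} sources. All fields have characteristic
two. Such fields and their extensions can be constructed in deterministic
polynomial time~\cite{Sho90}. For an element $a$ of a finite field we write
$\chi(a)=(-1)^{\operatorname{Tr}a}$, where the trace is from that field to
$\F_2$.

\subsection{Two published primitives}

The first is Raz's strong condenser with constant seed length. We quote it in the
form given in \cite[Definition~2.10 and Theorem~4.3]{Zuc07}.

\begin{theorem}[Raz \cite{Raz05}]\label{thm:raz}
For all constants $0<\rho,\beta,\eta<1$ there is a constant $R$ such that, for
all large $n$, there are explicit maps
$\Cond_1,\dots,\Cond_R:\bits^n\to\bits^p$ with $p=\Omega(n)$ and the following
property. For every $(n,\rho n)$ source $X$, the distance from $\Cond_j(X)$ to
the nearest $(p,(1-\beta)p)$ source, averaged over $j\in[R]$, is at most $\eta$.
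\end{theorem}

We need only its consequence for the sizes of images.

\begin{corollary}[Most images are large]\label{cor:cond}
For every constant $0<\beta\le1/4$ there is a constant $R$ such that, for all
large $n$, there are explicit maps $\Cond_1,\dots,\Cond_R:\bits^n\to\bits^p$
with $\Omega(n)\le p\le2\beta n$ and the following property. If
$T\subseteq\bits^n$ and $|T|\ge2^{\beta n}$, then
$|\Cond_j(T)|\ge2^{(1-\beta)p-1}$ for all but at most $\beta R$ indices $j$.
\end{corollary}

\begin{proof}
Take $\rho=\beta$ and $\eta=\beta/2$, and let $X$ be uniform on $T$. An index
with a smaller image has distance more than $1/2$, so there are at most
$\beta R$ such indices. Taking $|T|=\lceil2^{\beta n}\rceil$ shows that
$(1-\beta)p\le\beta n+2$, and hence $p\le2\beta n$.
\end{proof}

The second is a seeded extractor. We do not need it to be strong or to have
small entropy loss.

\begin{theorem}[Guruswami--Umans--Vadhan {\cite[Theorem~1.5]{GUV09}}]\label{thm:guv}
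For every constant $\alpha>0$, all positive integers $k\le n$ and all
$\zeta>0$, there is an explicit $E:\bits^n\times\bits^d\to\bits^m$ with
$d=O_\alpha(\log n+\log(1/\zeta))$ and $m\ge(1-\alpha)k$ such that
$E(X,U_d)\approx_\zeta U_m$ for every $(n,k)$ source $X$.
\end{theorem}

\begin{corollary}[Padding the output with seed bits]\label{cor:guv}
For every constant $0<\alpha<1$ there is $b_0>0$ such that, for all large $n$
and all positive integers $m\le k\le n$, there is an explicit
$E:\bits^n\times\bits^d\to\bits^m$ with $d\le\alpha n$ and
$E(X,U_d)\approx_{2^{-b_0n}}U_m$ for every $(n,k)$ source $X$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:guv} with $\alpha/2$ and $\zeta=2^{-b_0n}$, where $b_0$
is so small that the seed has at most $\alpha n/2$ bits. Append at most
$\alpha k/2$ further seed bits to the output so that it has at least $k$ bits,
and keep the first $m$.
\end{proof}

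\subsection{Inner products and sums of independent copies}

For a random vector $U$, let $U^{(s)}$ be the sum of $s$ independent copies of
$U$.

\begin{lemma}[\cite{CG88,Bou05}]\label{lem:ip}
Let $U,V$ be independent random vectors in $\F_Q^N$, and let $s\ge2$ be even. If
$H_\infty(U^{(s)})\ge h_1\log Q$ and $H_\infty(V^{(s)})\ge h_2\log Q$, then
\[
  \bigl|\E\,\chi(\ip UV)\bigr|^{s^2}\le Q^{(N-h_1-h_2)/2}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
$|\E\,\chi(\ip UV)|^s\le\E_V\bigl(\E_U\chi(\ip UV)\bigr)^s
=\E\,\chi(\ip{U^{(s)}}V)$. Repeating this step with $V$ bounds the left side of
the lemma by $\E\,\chi(\ip{U^{(s)}}{V^{(s)}})$. The matrix
$(\chi(\ip uv))_{u,v}$ has orthogonal rows, so its operator norm is $Q^{N/2}$.
The probability vectors of $U^{(s)}$ and $V^{(s)}$ have Euclidean norms at most
$Q^{-h_1/2}$ and $Q^{-h_2/2}$.
\end{proof}

\section{A seed with exponentially small correlations}\label{sec:seed}

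\paragraph{Parameters and fields.}
Fix an integer $r\ge2$. In this section constants may depend on $r$ but not on
$n$, and $n$ is sufficiently large in terms of all constants. Apply
Corollary~\ref{cor:cond} with $\beta=1/(16r^2)$. Let $v$ be the least integer
with $vp\ge n/r$, and put
\[
  q=2^p,\qquad Q=q^v,\qquad\text{so that}\qquad 2^{n/r}\le Q\le2^{2n/r}.
\]
Since $p=\Omega(n)$, the degree $v$ of $\F_Q$ over $\F_q$ is bounded by a
constant.

We pad an $n$-bit string with zeros and view it as a sequence of \emph{blocks}
$x=(x_1,\dots,x_r)\in\F_Q^r$. We also pad a single block to $n$ bits, so that
each $\Cond_j$ becomes a map $\F_Q\to\F_q$. As $Q^{1/(4r)}\ge2^{\beta n}$, every
$T\subseteq\F_Q$ satisfies
\begin{equation}\label{eq:cond}
  |T|\ge Q^{1/(4r)}\quad\Longrightarrow\quad
  |\Cond_j(T)|\ge\tfrac12q^{1-\beta}
  \ \text{ for all but at most $\beta R$ indices $j$.}
\end{equation}

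\subsection{Ingredients and proofs: fans, powers and list recovery}

\begin{definition}
A set $A$ of block sequences is a \emph{fan at $i$} if its elements agree on the
first $i-1$ blocks, the $i$th block takes at least $Q^{1/(2r)}$ values on $A$,
and each of these values is taken by exactly $Q$ elements of $A$.
\end{definition}

\begin{lemma}[Finding a fan]\label{lem:fan}
If $r'\le2r$, then every $A\subseteq\F_Q^{r'}$ with $|A|\ge Q^3$ contains a fan.
\end{lemma}

\begin{proof}
Call a sequence of blocks \emph{heavy} if it is a prefix of at least $Q$
elements of $A$, and put $D=Q^{1/(2r)}\ge2$. If some heavy prefix has at least
$D$ heavy one-block extensions, then keeping $Q$ elements under each of them
gives a fan. Otherwise there are at most $1+D+\dots+D^{2r-1}<Q$ heavy prefixes,
since no full sequence is heavy. The empty prefix is heavy, so the shortest
non-heavy prefix of any element of $A$ extends a heavy prefix by one block.
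There are fewer than $Q^2$ such non-heavy prefixes, and each begins fewer than
$Q$ elements. Hence $|A|<Q^3$, a contradiction.
\end{proof}

In the next lemma we identify $\F_Q^r$ with the field $\F_{Q^r}$.

\begin{lemma}[Few characters correlate with the powers]\label{lem:moment}
Let $K\ge2$ be an even constant, let $A\subseteq\F_{Q^r}$ have size $Q$, and let
$\sigma:A\to\{\pm1\}$ be arbitrary. At most a $Q^{-K/4}$ fraction of the
additive characters $\psi$ of $\F_{Q^r}^K$ satisfy
\[
  \bigl|\E_{x\in A}\,\sigma(x)\,\psi(1,x,\dots,x^{K-1})\bigr|\ge Q^{-1/(4r)}.
\]
\end{lemma}

\begin{proof}
By orthogonality, the $K$th moment of the left side over a uniform $\psi$ is at
most the probability that the vectors $(1,x,\dots,x^{K-1})$ of $K$ independent
samples from $A$ sum to zero. By Vandermonde's determinant, this requires every
value to be sampled an even number of times. There are at most $K^{K/2}$ ways to
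pair up the samples, so the probability is at most $(K/Q)^{K/2}$. Markov's
inequality bounds the fraction by $(K\,Q^{-1+1/(2r)})^{K/2}$, which is at most
$Q^{-K/4}$ because $r\ge2$ and $K\le Q^{1/4}$.
\end{proof}

Let $g$ be the element of $\F_q$ for which $1,g,\dots,g^{p-1}$ is the binary
basis representing the field. Its multiplicative order is at least $p$. For a
polynomial $w$ over $\F_q$ and $c\in\F_q$, define the \emph{folded evaluation}
\[
  P_M(w,c)=\bigl(w(c),w(gc),\dots,w(g^{M-1}c)\bigr)\in\F_q^M .
\]

\begin{lemma}[List recovery, after \cite{GR08}]\label{lem:frs}
Let $e\le p$, $h\le q$ and $M$ be positive integers, and let
$S\subseteq\F_q^M$ have size less than $h^M$. At most $q^M$ polynomials $w$ of
degree less than $e$ satisfy $P_M(w,c)\in S$ for at least $ehM$ values of $c$.
\end{lemma}

\begin{proof}
Since $|S|<h^M$, some nonzero $M$-variate polynomial $H$ over $\F_q$, of degree
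less than $h$ in each variable, vanishes on $S$. For each $w$ in question, the
polynomial $H(w(\mathsf X),w(g\mathsf X),\dots,w(g^{M-1}\mathsf X))$ has degree
less than $ehM$ and at least $ehM$ roots, so it is zero.

Choose $\theta$ in the algebraic closure of $\F_q$ with $\theta^{q-1}=g$. Then
$\theta^{q^a}=g^a\theta$, and so $w(g^a\theta)=w(\theta)^{q^a}$ for all $a\ge0$.
Therefore $w(\theta)$ is a root of
$H(\mathsf Y,\mathsf Y^q,\dots,\mathsf Y^{q^{M-1}})$. Because $h\le q$, this
polynomial is nonzero and has degree less than $q^M$. Finally, $w(\theta)$
determines $w$, since it determines the values of $w$ at the $e$ distinct points
$\theta,g\theta,\dots,g^{e-1}\theta$.
\end{proof}

\subsection{An encoding that collapses or fills}

\begin{construction}{The encoding $\phi_L$}{con:phi}
\textbf{Setup.} Let $L$ be a constant positive multiple of $R$. Put $e=vL/R$,
and for $j\in[R]$ put
\[
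  K_j=(16r)^j,\qquad M_j=rvK_j,\qquad\text{so that}\qquad q^{M_j}=Q^{rK_j}.
\]
\textbf{Input.} A block $t\in\F_Q$ and a sequence $x\in\F_Q^r$.

\smallskip
\textbf{Evaluation.}
\begin{enumerate}[leftmargin=*,topsep=2pt]
\item For $j\in[R]$, compute $(1,x,\dots,x^{K_j-1})$ over $\F_{Q^r}$ and regroup
its bits as a vector $z_j(x)\in\F_q^{M_j}$.
\item For $j\in[R]$ and $0\le b<e$, compute (with $0^0=1$)
\[
  \phi_L(t,x)_{j,b}=\Cond_j(t)^b\sum_{a=0}^{M_j-1}g^{ab}\,z_j(x)_a\in\F_q .
\]
\end{enumerate}
\textbf{Output.} The vector $\phi_L(t,x)\in\F_q^{Re}$, identified
$\F_q$-linearly with an element of $\F_Q^L$.
\end{construction}

Read a vector $w\in\F_q^{Re}$ as the coefficients of $R$ polynomials
$w_1,\dots,w_R$ of degree less than $e$. With dot products over $\F_q$, the
definition says exactly that
\begin{equation}\label{eq:dual}
  w\cdot\phi_L(t,x)=\sum_{j=1}^R w_j[t]\cdot z_j(x),
  \qquad\text{where}\quad w_j[t]=P_{M_j}\bigl(w_j,\Cond_j(t)\bigr).
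\end{equation}
Put $M=M_1+\dots+M_R$ and fix a constant integer $\kappa\ge M+1$. The important
point is that $\kappa$ does not depend on $L$.

\begin{proposition}[Collapse or fill]\label{prop:phi}
The encoding $\phi_L$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each fixed $t$, the vectors $\phi_L(t,x)$ span a space of dimension at
most $\kappa$ over $\F_Q$.
\item If $X$ is uniform on a fan $A\subseteq\F_Q^r$ at $i$, and $s\ge5rL$, then
\[
  H_\infty\bigl(\phi_L(X_i,X)^{(s)}\bigr)\ge\bigl((1-\beta)L-\kappa\bigr)\log Q .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For fixed $t$, the vector $\phi_L(t,x)$ is an $\F_q$-linear function of
$(z_1(x),\dots,z_R(x))\in\F_q^M$. This proves (i).

For (ii), put $\eta=Q^{-1/(4r)}$ and
$\widehat f(w)=\E\,\chi(w\cdot\phi_L(X_i,X))$. Call $w$ \emph{large} if
$|\widehat f(w)|\ge2\eta$. We show that
\begin{equation}\label{eq:count}
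  \#\{w: w\text{ is large}\}\le2^R\,Q^{\beta L}\,q^{M}.
\end{equation}
This suffices. Indeed, $2\eta\le Q^{-1/(5r)}$, so the other $w$ contribute at
most $Q^L(2\eta)^s\le1$ to $\sum_w|\widehat f(w)|^s$. By Fourier inversion,
every value of the $s$-fold sum then has probability at most
$Q^{-L}\sum_w|\widehat f(w)|^s\le Q^{-L+\beta L+\kappa}$.

\smallskip\noindent
\emph{Step 1: a large $w$ is biased for many $t$.}
Let $T$ be the set of values of $X_i$, and let $A_t=\{x\in A:x_i=t\}$. For
$t\in T$ and vectors $u_j\in\F_q^{M_j}$, define
\[
  \bias_t(u_1,\dots,u_R)
  =\Bigl|\E_{x\in A_t}\,\chi\Bigl(\sum_{j}u_j\cdot z_j(x)\Bigr)\Bigr| ,
  \qquad
  T_w=\{t\in T:\bias_t(w_1[t],\dots,w_R[t])\ge\eta\}.
\]
The sets $A_t$ have equal size, so \eqref{eq:dual} gives
$|\widehat f(w)|\le|T_w|/|T|+\eta$. If $w$ is large, then
$|T_w|\ge\eta|T|\ge Q^{1/(4r)}$. By \eqref{eq:cond}, the set
\[
  J_w=\{j\in[R]:|\Cond_j(T_w)|<\tfrac12q^{1-\beta}\}
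\]
then has at most $\beta R$ elements.

\smallskip\noindent
\emph{Step 2: the later polynomials confine $w_j$ to a short list.}
Fix $j$ and $w_{j+1},\dots,w_R$. Let $S$ be the set of $u_j\in\F_q^{M_j}$ such
that
\[
  \bias_t\bigl(u_1,\dots,u_{j-1},\,u_j,\,w_{j+1}[t],\dots,w_R[t]\bigr)\ge\eta
  \quad\text{for some $t\in T$ and some $u_1,\dots,u_{j-1}$.}
\]
The number of choices of $(t,u_1,\dots,u_{j-1})$ is at most
$Q^{1+r(K_1+\dots+K_{j-1})}\le Q^{2r(16r)^{j-1}}=Q^{K_j/8}$. For each choice,
the terms other than the $j$th contribute a fixed sign $\sigma(x)$ on $A_t$. So
by Lemma~\ref{lem:moment}, each choice admits at most a $Q^{-K_j/4}$ fraction
of all $u_j$. Hence
\[
  |S|\le Q^{-K_j/8}q^{M_j}=q^{(1-1/(8r))M_j}<h^{M_j},
  \qquad\text{where}\quad h=\lfloor q^{1-1/(8r)}\rfloor+1\le q.
\]
Now let $w$ have the fixed entries $w_{j+1},\dots,w_R$, and suppose that
$j\notin J_w$. By definition $w_j[t]\in S$ for every $t\in T_w$. That is,
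$P_{M_j}(w_j,c)\in S$ for every $c\in\Cond_j(T_w)$. The number of such $c$ is at
least $\frac12q^{1-\beta}\ge ehM_j$, since $\beta<1/(8r)$ and $e,M_j$ are
bounded. By Lemma~\ref{lem:frs}, $w_j$ lies in a list of at most $q^{M_j}$
polynomials, and this list depends only on $w_{j+1},\dots,w_R$.

\smallskip\noindent
\emph{Step 3: counting.}
To specify a large $w$, first choose $J_w$, in at most $2^R$ ways. Then choose
$w_R,w_{R-1},\dots,w_1$ in this order. There are at most $q^e$ choices for $w_j$
if $j\in J_w$, and at most $q^{M_j}$ otherwise. Since
$q^{e\beta R}=Q^{\beta L}$, this proves \eqref{eq:count}.
\end{proof}

\subsection{Theorem and construction of the seed}

\begin{theorem}[Pairwise uncorrelated seeds]\label{thm:seed}
There are a constant $0<\gamma<1$ and an explicit function
$G:\F_Q^r\times\F_Q^r\to\F_Q$ with the following property. For every
$B\subseteq\F_Q^r$ with $|B|\ge Q^4$ there is a set $Z\subseteq\F_Q^r$ with
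$|Z|\le Q^8$ such that
\begin{equation}\label{eq:seed}
  \bigl|\E_{y\in B}\,\chi\bigl(\lambda G(x,y)+\mu G(x',y)\bigr)\bigr|\le Q^{-\gamma}
\end{equation}
for all distinct $x,x'\notin Z$ and all nonzero $\lambda,\mu\in\F_Q$.
\end{theorem}

\begin{construction}{The seed $G$}{con:G}
\textbf{Setup.} For $i,j\in[r]$ put $L_{ij}=\kappa R\,(16r^3)^{2r+1-i-j}$.

\smallskip
\textbf{Input.} Two sequences $x,y\in\F_Q^r$.

\smallskip
\textbf{Evaluation.} For $i,j\in[r]$, use Construction~\ref{con:phi} to compute
two vectors in $\F_Q^{(r+1)L_{ij}}$:
\[
  \Phi_{ij}(x)=(1,x_1,\dots,x_r)\otimes\phi_{L_{ij}}(x_i,x),
  \qquad
  \Psi_{ij}(y)=\phi_{(r+1)L_{ij}}(y_j,y).
\]
\textbf{Output.} $G(x,y)=\sum_{i,j\in[r]}\ip{\Phi_{ij}(x)}{\Psi_{ij}(y)}$, with
inner products over $\F_Q$.
\end{construction}

Thus $\Phi_{ij}(x)$ consists of $r+1$ scalar multiples of
$\phi_{L_{ij}}(x_i,x)$. Evaluating $G$ takes a constant number of condenser calls
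and field operations. Put $s=5r(r+1)L_{11}$, which is even, and
$\gamma=1/(2s^2)$. We first bound the bias on a product of fans.

\begin{lemma}[The correct guess dominates]\label{lem:dominate}
Let $A,B\subseteq\F_Q^r$ be fans at $i$ and at $j$. Let $x\mapsto x'$ be a map
$A\to\F_Q^r$ such that $x'_1,\dots,x'_{i-1}$ are constant on $A$. Suppose that,
for some $a\in[r]$, the blocks $x_a$ and $x'_a$ are constant on $A$ and differ
from each other. Then for all nonzero $\lambda,\mu\in\F_Q$,
\[
  \bigl|\E_{x\in A,\,y\in B}\,\chi\bigl(\lambda G(x,y)+\mu G(x',y)\bigr)\bigr|
  \le Q^{-2\gamma}.
\]
\end{lemma}

\begin{proof}
Put $L=L_{ij}$, and note that $\kappa\le L/(16r^3)$. We have
\begin{equation}\label{eq:terms}
  \lambda G(x,y)+\mu G(x',y)
  =\sum_{i',j'\in[r]}\ip{\lambda\Phi_{i'j'}(x)+\mu\Phi_{i'j'}(x')}{\Psi_{i'j'}(y)} .
\end{equation}
View each term with $(i',j')\ne(i,j)$ as an $A\times B$ matrix over $\F_Q$.
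\begin{itemize}
\item If $i'<i$, then $x_{i'}$ and $x'_{i'}$ are constant, so the rank is at most
$2(r+1)\kappa$ by Proposition~\ref{prop:phi}(i).
\item If $j'<j$, then $y_{j'}$ is constant, so the rank is at most $\kappa$.
\item Otherwise $i'+j'>i+j$, and the rank is at most
$(r+1)L_{i'j'}\le(r+1)L/(16r^3)$.
\end{itemize}
The sum of these terms therefore has rank
$\rho\le2r^2(r+1)L/(16r^3)\le L/4$. Write it as $\ip{f_1(x)}{f_2(y)}$ with
$f_1(x),f_2(y)\in\F_Q^\rho$. Then \eqref{eq:terms} equals $\ip UV$ for the
independent random vectors
\[
  U=\bigl(\lambda\Phi_{ij}(x)+\mu\Phi_{ij}(x'),\,f_1(x)\bigr),\qquad
  V=\bigl(\Psi_{ij}(y),\,f_2(y)\bigr)
\]
of length $N=(r+1)L+\rho$.

Write $\phi=\phi_L(x_i,x)$ and $\phi'=\phi_L(x'_i,x')$. Two of the parts of $U$
are $\lambda\phi+\mu\phi'$ and $\lambda x_a\phi+\mu x'_a\phi'$. Subtracting
$x'_a$ times the first from the second leaves $\lambda(x_a-x'_a)\phi$. Since
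$x_a$ and $x'_a$ are distinct constants, $\phi$ is a fixed linear function of
$U$. Likewise $\Psi_{ij}(y)$ is a fixed linear function of $V$. Linear maps
commute with sums and cannot increase min-entropy. So by
Proposition~\ref{prop:phi}(ii), Lemma~\ref{lem:ip} applies with
\[
  h_1=(1-\beta)L-\kappa,\qquad h_2=(1-\beta)(r+1)L-\kappa .
\]
Finally,
\[
  N-h_1-h_2=-L+\rho+\beta(r+2)L+2\kappa
  \le-L+\tfrac L4+\tfrac L8+\tfrac L8\le-2,
\]
so the bias is at most $Q^{-1/s^2}=Q^{-2\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seed}]
Call a pair $(x,x')$ of distinct sequences \emph{bad} if \eqref{eq:seed} fails
for some nonzero $\lambda,\mu$. Take a maximal family of disjoint bad pairs, and
let $Z$ be the set of their members. No bad pair avoids $Z$, so it remains to
prove $|Z|\le Q^8$.

Suppose instead that the family has more than $Q^8/2$ pairs. Label each pair by
its $\lambda$ and $\mu$, the sign of the expectation in \eqref{eq:seed}, an index
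$a$ with $x_a\ne x'_a$, and the values $x_a,x'_a$. There are at most $2rQ^4$
labels, so at least $Q^3$ pairs share a label. Write these pairs as interleaved
sequences $(x_1,x'_1,\dots,x_r,x'_r)$. By Lemma~\ref{lem:fan} they contain a fan,
at the position of some $x_i$ or $x'_i$. In either case the first $i-1$ blocks
of both $x$ and $x'$ are constant on this fan. After exchanging $(x,\lambda)$
with $(x',\mu)$ if necessary, we may assume that the position is that of $x_i$.
The pairs are disjoint, so $x$ determines its pair. Hence the sequences $x$ form
a fan $A$ at $i$, and the map $x\mapsto x'$ satisfies the hypotheses of
Lemma~\ref{lem:dominate}.

By repeated use of Lemma~\ref{lem:fan}, the set $B$ is a disjoint union of fans
and a remainder of fewer than $Q^3\le|B|/Q$ elements. Applying
Lemma~\ref{lem:dominate} to each of these fans gives
\[
  \bigl|\E_{x\in A}\,\E_{y\in B}\,\chi\bigl(\lambda G(x,y)+\mu G(x',y)\bigr)\bigr|
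  \le Q^{-2\gamma}+Q^{-1}\le Q^{-\gamma}.
\]
But the inner expectations all have the same sign and absolute value greater
than $Q^{-\gamma}$. This is a contradiction.
\end{proof}

\section{Output with additive entropy loss}\label{sec:output}

\subsection{Prerequisite: recycling the seed}

We keep the notation of Section~\ref{sec:seed}. For $d\le\log Q$, let $G_d(x,y)$
be the first $d$ bits of $G(x,y)$ in a binary basis of $\F_Q$. The next lemma
shows that $G_d(X,Y)$ can replace a fresh seed in any function of $X$ whose
output is a little shorter than the entropy of $X$.

\begin{lemma}[Recycling]\label{lem:recycle}
Let $X,Y$ be independent and uniform on sets $A,B\subseteq\bits^n$, where
$|B|\ge Q^4$. For every function $E:\bits^n\times\bits^d\to\bits^m$,
\[
  \Delta\Bigl(\bigl(Y,E(X,G_d(X,Y))\bigr),\ \bigl(Y,E(X,U_d)\bigr)\Bigr)
  \le\frac{Q^8}{|A|}+\sqrt{\frac{2^{m-1}}{|A|}}+2^dQ^{-\gamma/2}.
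\]
\end{lemma}

\begin{proof}
For $w\in\bits^m$ put
\[
  \pi_w(x)=\Pr[E(x,U_d)=w],\qquad
  \xi_w(x,y)=\mathbf 1[E(x,G_d(x,y))=w]-\pi_w(x).
\]
The distance in question is
$\frac1{2|A|}\sum_w\E_{y\in B}\bigl|\sum_{x\in A}\xi_w(x,y)\bigr|$. For all
$x,y$ we have $\sum_w\xi_w(x,y)^2\le\sum_w|\xi_w(x,y)|\le2$. In particular, if
$Z$ is the set given by Theorem~\ref{thm:seed}, the terms with $x\in Z$
contribute at most $Q^8/|A|$. Let $A'=A\setminus Z$.

The function $\sigma\mapsto\mathbf 1[E(x,\sigma)=w]$ on $\bits^d$ is nonnegative
with mean $\pi_w(x)$, so its Fourier coefficients are at most $\pi_w(x)$ in
absolute value. Hence $\xi_w(x,\cdot)$ is a linear combination of fewer than
$2^d$ functions $\chi(\lambda G(x,\cdot))$ with $\lambda\ne0$, with
coefficients of absolute value at most $\pi_w(x)$. By \eqref{eq:seed}, distinct
$x,x'\in A'$ satisfy
\[
  \bigl|\E_y\,\xi_w(x,y)\,\xi_w(x',y)\bigr|\le4^dQ^{-\gamma}\pi_w(x)\pi_w(x').
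\]
Bounding the first moment by the square root of the second gives
\[
  \E_y\Bigl|\sum_{x\in A'}\xi_w(x,y)\Bigr|
  \le\Bigl(\sum_{x\in A'}\E_y\,\xi_w(x,y)^2\Bigr)^{1/2}
     +2^dQ^{-\gamma/2}\sum_{x\in A'}\pi_w(x).
\]
By Cauchy--Schwarz, the sum of the right side over $w$ is at most
$\sqrt{2^m\cdot2|A|}+2^dQ^{-\gamma/2}|A|$. Dividing by $2|A|$ finishes the
proof.
\end{proof}

\subsection{Source-strong output}

\begin{theorem}[Extracting almost all of one source]\label{thm:strong}
For every constant $0<\delta\le1$ there is $0<b\le\delta/4$ such that, for all
large $n$ and all integers $\delta n\le k\le n$ and $1\le\tau\le bn$, there is an
explicit $F:\bits^n\times\bits^n\to\bits^{k-2\tau}$ with
\[
  \bigl(Y,F(X,Y)\bigr)\approx_{2^{-\tau}}\bigl(Y,U_{k-2\tau}\bigr)
\]
for every $(n,k)$ source $X$ and every independent $(n,\delta n/2)$ source $Y$.
\end{theorem}

\begin{proof}
Take $r=\lceil18/\delta\rceil$ in Section~\ref{sec:seed}. Then
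$Q\le2^{\delta n/9}$, so $Q^9\le2^k$ and $Q^4\le2^{\delta n/2}$. Take $E$ from
Corollary~\ref{cor:guv} with $\alpha=\gamma/(4r)$ and $m=k-2\tau$. Its seed
length satisfies $2^d\le Q^{\gamma/4}$. Define
\[
  F(x,y)=E\bigl(x,G_d(x,y)\bigr).
\]
By convexity we may assume that $X$ and $Y$ are flat on sets of sizes $2^k$ and
$Q^4$. By Lemma~\ref{lem:recycle} and the guarantee of $E$, the error is at most
\[
  Q^{-1}+\frac{2^{-\tau}}{\sqrt2}+Q^{-\gamma/4}+2^{-b_0n}.
\]
Take $b=\min\{\delta/4,\ b_0/2,\ \gamma/(8r)\}$. Since $Q\ge2^{n/r}$, the three
terms other than $2^{-\tau}/\sqrt2$ add up to at most $3\cdot2^{-2bn}$. So the
error is at most $2^{-\tau}$ for all $\tau\le bn$ once $n$ is large.
\end{proof}

\subsection{Final construction and proof of the main theorem}

\begin{construction}{The two-source extractor}{con:final}
\textbf{Setup.} Put $\tau=\lceil\log(1/\eps)\rceil+1$, and take $F$ from
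Theorem~\ref{thm:strong}.

\smallskip
\textbf{Input.} Two strings $x,y\in\bits^n$.

\smallskip
\textbf{Evaluation.} Compute $w=F(x,y)$, and then $F(y,w)$ with $w$ padded by
zeros to $n$ bits.

\smallskip
\textbf{Output.} $\TExt(x,y)=\bigl(w,F(y,w)\bigr)$, which has $2k-4\tau$ bits.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b_\delta=b/2$, with $b$ from Theorem~\ref{thm:strong}. For large $n$ we
have $\tau\le b_\delta n+2\le bn$, so Construction~\ref{con:final} is defined
and explicit. Let $X,Y$ be independent $(n,k)$ sources, let $W=F(X,Y)$, and let
$W'$ be uniform on $\bits^{k-2\tau}$ and independent of $Y$.
Theorem~\ref{thm:strong} gives $(Y,W)\approx_{2^{-\tau}}(Y,W')$. The padded
string $W'$ has min-entropy $k-2\tau\ge\delta n/2$, so the same theorem applies
to the pair $(Y,W')$. Therefore
\[
  \bigl(W,F(Y,W)\bigr)\approx_{2^{-\tau}}\bigl(W',F(Y,W')\bigr)
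  \approx_{2^{-\tau}}U_{2k-4\tau}.
\]
The total error is at most $2^{1-\tau}\le\eps$, and the output length is
$2k-4\tau\ge2k-4\log(1/\eps)-8$.
\end{proof}

\end{document}
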